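# The Hojman Bracket of the Chaplygin Sleigh on an Inclined Plane: a Sharp Criterion for Casimir Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rank two Poisson bracket which the Hojman construction gives for the Chaplygin sleigh on an inclined plane. We prove that it has a nonconstant translation-invariant analytic Casimir function if and only if $I<3ma^2$. In this range there are also a complete set of global Casimir functions, an invariant measure and a bracket of maximal rank. For $I\ge 3ma^2$ no Hamiltonization by the energy, of any rank, has such a Casimir function, and outside a discrete set of parameters the topological entropy is positive.

*Key words:* Hamiltonization; Poisson bracket; Casimir functions; invariant measure; Chaplygin sleigh; topological horseshoe

## 1 Introduction

Nonholonomic equations are not Hamiltonian in general, but they can sometimes be made so by a change of time and a suitable Poisson bracket. Hojman [7] showed how to build such a bracket from a first integral and a symmetry field. Bizyaev, Borisov and Mamaev [3] applied his construction to several nonholonomic systems. Their main conclusion was that the resulting brackets have low rank and may lack both global Casimir functions and an invariant measure.

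Two examples in [3] are listed as having no global Casimir functions: the heavy Suslov problem and the Chaplygin sleigh on an inclined plane. In both cases the assertion rests on numerical evidence. For the sleigh it goes back to the fractal boundaries between types of motion computed in [5]. It is made without restriction on the parameters, and the nonintegrability claim is repeated in [4].

Later work includes general existence criteria for Hamiltonizations of rank at most two [2], rank four brackets for the free Suslov problem [13], and a numerical study of chaos for a sleigh in a potential well [9]. To our knowledge, the question for the inclined plane has remained without a proof.

We show that the answer depends on the mass distribution. Let $m$ be the mass, $I$ the central moment of inertia, and $a$ the distance from the center of mass to the knife edge.

- For $I<3ma^2$ the assertion of [3] is false. The Hojman bracket has all three Casimir functions and an invariant measure, and it extends to a bracket of rank four.
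- For $I\ge3ma^2$ we prove that there are no nonconstant translation-invariant analytic Casimir functions, for this bracket or for any other bracket with the energy as Hamiltonian.

The threshold has a mechanical meaning. On a horizontal plane the sleigh turns through a total angle $\pi\sqrt{1+I/ma^2}$ (see, e.g., [6]), and $I=3ma^2$ corresponds to one full turn.

We use three known ideas: rectification of a flow by a Lyapunov function [1], stretching along paths [8, 12], and the incompatibility of symbolic dynamics with analytic integrals [11]. The forms in which we need them are proved below.

## 2 Tensor invariants and the Hojman construction

### 2.1 Basic notions

All objects are real-analytic unless stated otherwise. A vector field $X$ on a manifold $\mathcal M$ is *conformally Hamiltonian* if
$$X=\mathcal N\,\mathbf J\,dH,$$
where $\mathbf J$ is a Poisson structure and $\mathcal N$ vanishes nowhere. A *Casimir function* satisfies $\mathbf J\,dC=0$, and is therefore a first integral of $X$. A *Liouville measure* is a volume form preserved by all Hamiltonian fields of $\mathbf J$.

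We need the following case of Hojman's theorem [7]. If $X(H)=0$, $[X,u]=0$ and $u(H)=1$, then $\mathbf J^{(2)}=X\wedge u$ is a Poisson structure and $X=\mathbf J^{(2)}dH$. Where $X$ and $u$ are independent, its Casimir functions are the common integrals of $X$ and $u$.

### 2.2 Raising the rank

**Proposition 1.** *Suppose in addition that $X$ and $u$ are complete, and that some function $G$ satisfies $u(G)=0$ and $X(G)\ge c>0$. Put $\Sigma=\{G=H=0\}$. Then there is a diffeomorphism $\mathcal M\cong\mathbb R^2\times\Sigma$, with coordinates $(T,H)$ on $\mathbb R^2$, in which $X=\partial_T$ and $u=\partial_H$.*

*In particular, the symplectic leaves of $\mathbf J^{(2)}$ are the fibers of the projection to $\Sigma$. For every Poisson structure $\mathbf J_\Sigma$ on $\Sigma$, the sum $\mathbf J=\mathbf J^{(2)}+\mathbf J_\Sigma$ is Poisson and $X=\mathbf J\,dH$.*

*Proof.* The fields $X,u$ generate an action of $\mathbb R^2$. The flow of $u$ preserves $G$ and shifts $H$. The flow of $X$ preserves $H$ and increases $G$ from $-\infty$ to $+\infty$. Hence the action is free and each orbit meets $\Sigma$ exactly once, transversally. The action map $\mathbb R^2\times\Sigma\to\mathcal M$ is the required diffeomorphism, and $\mathbf J$ is a product of Poisson structures. ∎

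## 3 The Chaplygin sleigh on an inclined plane

### 3.1 Equations of motion and the Poisson bracket

Let $I,a>0$ and let $\chi>0$ be the slope angle. We take $a$ as the unit of length and $\sqrt{a/(g\sin\chi)}$ as the unit of time, and put
$$A=\sqrt{1+I/ma^2}>1,\qquad \beta=1/A .$$
The equations of [3, Section 5] become
$$\dot v=\omega^2-\cos\varphi,\qquad A^2\dot\omega=\sin\varphi-v\omega,\qquad \dot\varphi=\omega, \tag{1}$$
$$\dot x=v\cos\varphi,\qquad \dot y=v\sin\varphi . \tag{2}$$
Here $(x,y)$ is the position of the knife edge, $v$ is its velocity, and the $x$ axis points uphill. We call (1), on $\mathbb R^2\times S^1$, the *reduced system*. It has no fixed points. It has the symmetry $S\colon(v,\omega,\varphi)\mapsto(v,-\omega,-\varphi)$ and is reversed by $(v,\omega,\varphi)\mapsto(-v,-\omega,\varphi)$.

Let $X$ be the field (1), (2). The function $r=\sqrt{v^2+A^2\omega^2}$ changes at rate at most one, so $X$ is complete. The energy is
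$$E=\tfrac12r^2+x+\cos\varphi .$$
Since $\partial_xE=1$, the Hojman construction gives the bracket of [3],
$$\mathbf J^{(2)}=X\wedge\partial_x .$$

**Theorem 1.** *The following conditions are equivalent:*

*(a) $I<3ma^2$, that is, $A<2$;*

*(b) the reduced system has a nonconstant analytic first integral;*

*(c) $\mathbf J^{(2)}$ has a nonconstant analytic Casimir function independent of $y$;*

*(d) in some conformally Hamiltonian representation $X=\mathcal N\mathbf J\,dE$, of any rank, $\mathbf J$ has a nonconstant analytic Casimir function independent of $y$.*

*If they hold, then $\mathbf J^{(2)}$ has three everywhere independent analytic Casimir functions, whose common level sets are its symplectic leaves. Moreover, $X=\mathbf J^{(4)}dE$ for a translation-invariant analytic Poisson structure $\mathbf J^{(4)}$ of constant rank four with a global Casimir function. The two brackets have a common analytic Liouville measure.*

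**Theorem 2.** *Let $A>2$. Then the sleigh has a periodic motion, and $\mathbf J^{(2)}$ does not have three everywhere independent Casimir functions of class $C^1$, even if dependence on $y$ is allowed. If $A$ is not an even integer, the reduced system has a compact invariant set with positive topological entropy.*

The implications (b) ⇒ (c) ⇒ (d) are immediate. Suppose that (b) fails, and let $C$ be a Casimir function as in (d), independent of $y$. On each energy level it is an integral of (1), so $C=c(E)$. Then $c'(E)X=\mathcal N\mathbf J\,dC=0$, and $C$ is constant. Thus (d) ⇒ (b).

It remains to construct the invariants for $A<2$, to exclude integrals of (1) for $A\ge2$, and to prove Theorem 2.

### 3.2 Case $A<2$

For a function $f(\varphi)$, equations (1) give
$$G=vf+A^2\omega f',\qquad \dot G=(f+A^2f'')\,\omega^2+W_f,\qquad W_f=f'\sin\varphi-f\cos\varphi . \tag{3}$$

**Lemma 1.** *If $A<2$, there is a trigonometric polynomial $f$ with $f+A^2f''\ge0$ and $W_f>0$.*

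*Proof.* Let $f_0=\cos\beta(\varphi-\pi)$ on $[0,2\pi]$, extended periodically. As a distribution on the circle,
$$f_0+A^2f_0''=2A\sin(\beta\pi)\,\delta_0\ge0 .$$
The function $W_{f_0}$ is continuous and even, and $W_{f_0}'=(1-\beta^2)f_0\sin\varphi$ on $(0,\pi)$. On this interval $f_0$ changes sign once, from minus to plus, at $\varphi=\pi-\pi A/2$. Therefore
$$\min W_{f_0}=\beta\sin(\pi A/2)>0 .$$

Let $f_N$ be the Fejér means of $f_0$. The Fejér kernel is nonnegative, so $f_N+A^2f_N''\ge0$. Next, $f_N\to f_0$ uniformly, while the $f_N'$ are uniformly bounded and converge to $f_0'$ uniformly outside any neighborhood of $\varphi=0$. Since $\sin0=0$, it follows that $W_{f_N}\to W_{f_0}$ uniformly. Take $f=f_N$ with $N$ large. ∎

Thus $\dot G\ge c>0$, and Proposition 1 applies with $H=E$ and $u=\partial_x$. Since $W_f>0$, the functions $f$ and $f'$ have no common zero. Hence $\Sigma\cong S^1\times\mathbb R^2$, with coordinates $(\alpha,\xi,\eta)$ defined by
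$$\varphi=\alpha,\qquad v=-A^2\xi f'(\alpha),\qquad \omega=\xi f(\alpha),\qquad y=\eta .$$

In the global coordinates $(T,E,\alpha,\xi,\eta)$ we have $X=\partial_T$, $\partial_x=\partial_E$ and $\partial_y=\partial_\eta$. The functions $\alpha,\xi$ depend only on $(v,\omega,\varphi)$, which proves (b). The functions
$$C_1=e^\xi\cos\alpha,\qquad C_2=e^\xi\sin\alpha,\qquad C_3=\eta$$
are the required Casimir functions of $\mathbf J^{(2)}$. The bracket
$$\mathbf J^{(4)}=\partial_T\wedge\partial_E+\partial_\alpha\wedge\partial_\eta$$
has rank four and the Casimir function $\xi$. The form $dT\,dE\,d\alpha\,d\xi\,d\eta$ is a Liouville measure for both brackets.

**Remark 1.** For $I<ma^2$ one can take $f=I/ma^2-\cos\varphi$. The integrals $\alpha,\xi,\eta$ are defined by following a trajectory to the surface $G=0$; we do not claim that they are elementary.

## 4 Motion at large velocities

From now on $A\ge2$, and $\varphi$ is a real variable.

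### 4.1 Capture and flips

The lines $\omega=0$, $\varphi\in\pi\mathbb Z$ are invariant. Let $\ell$ be the line $\omega=\varphi=0$, on which $\dot v=-1$. Off these lines the zeros of $\omega$ are simple, and we call them *turning points*.

The function $Z=(v+iA\omega)e^{i\beta\varphi}$ satisfies
$$\dot Z=(-\cos\varphi+i\beta\sin\varphi)\,e^{i\beta\varphi}. \tag{4}$$
In the polar coordinates $v=-r\cos\psi$, $A\omega=r\sin\psi$, we have
$$\dot r=\cos\varphi\cos\psi+\beta\sin\varphi\sin\psi,\qquad \dot\varphi=\beta r\sin\psi,$$
$$\dot\psi=\beta\dot\varphi+r^{-1}(\beta\sin\varphi\cos\psi-\cos\varphi\sin\psi). \tag{5}$$

Suppose that $\varphi\to\varphi_\infty$ as $t\to+\infty$. Then $\omega\to0$ along a sequence of times, while (4) gives $(v+iA\omega)/t\to-\cos\varphi_\infty+i\beta\sin\varphi_\infty$. Hence
$$\varphi_\infty\in\pi\mathbb Z,\qquad v/t\to-\cos\varphi_\infty . \tag{6}$$

Put $V=6A^2$. Let $\mathcal C$ be the union of the forward trajectories which start in one of the sets
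$$\{v>0,\ \tfrac12A^2\omega^2+\cos\varphi<0\},\qquad \{|\omega|<1/V,\ v|\sin\varphi|>V+1\}.$$
The set $\mathcal C$ is open, forward invariant, and invariant under $S$ and the shift of $\varphi$ by $2\pi$.

**Lemma 2.** *On $\mathcal C$ we have $v>0$ and $\varphi\notin2\pi\mathbb Z$.*

*Proof.* In the first set $\dot v>0$, and the derivative of $\frac12A^2\omega^2+\cos\varphi$ is $-v\omega^2\le0$. So this set is forward invariant.

For the second set we may assume $0<\varphi<\pi$. Consider the maximal time interval on which $v\sin\varphi>V$. On it $|\omega|\le1/V$ by (1). Also $\omega$ changes sign at most once, because $\dot\omega>0$ at its zeros, so $\int|\omega|\sin\varphi\,dt\le4$. The identity
$$\frac{d}{dt}\big(v\sin\varphi+A^2\omega\cos\varphi\big)=(1-A^2)\,\omega^2\sin\varphi$$
shows that $v\sin\varphi$ changes by at most $6A^2/V=1$. Hence the interval is infinite. ∎

By (6), a trajectory on which $\varphi$ tends to an odd multiple of $\pi$ enters $\mathcal C$. One on which $\varphi$ tends to an even multiple of $\pi$ does not.

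The next lemma says that a sleigh moving fast downhill, knife edge first, flips through an angle close to $\pi A$.

**Lemma 3.** *Consider initial states off $\ell$ with $\varphi_n,\psi_n\ge0$, $\varphi_n,\psi_n\to0$ and $r_n\to\infty$. There are times $0<\tau_n<t_n$ such that:*

*(i) $\omega>0$ on $(0,\tau_n]$;*

*(ii) $r\to\infty$ and $\psi-\beta\varphi\to0$ uniformly on $[0,t_n]$;*

*(iii) $\psi\to\pi$ uniformly on $[\tau_n,t_n]$, and $\omega(t_n)\to0$.*

*Proof.* Fix a small $\delta>0$.

*First stage.* While $\psi\le\delta$ and $\varphi\le\pi/4$, both $\omega$ and $r$ increase, and (5) gives $d\psi/d\varphi\ge\beta-A/r^2\ge\beta/2$. So $\psi$ reaches $\delta$ in finite time, with $\varphi\le\varphi_n+2A\delta$ and $r=\bar r\ge r_n$.

*Second stage.* During the next unit of time, $r=\bar r+O(1)$, the difference $\psi-\beta\varphi$ changes by $O(1/\bar r)$, and
$$\dot\psi=\beta^2r\sin\psi+O(1/\bar r).$$
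Thus $\psi$ increases to $\pi-\delta$ in time $o(1)$; call this moment $\tau_n$. It then stays within $\delta$ of $\pi$. At the end $t_n$ of this stage $\psi-\pi=O(\bar r^{-2})$, so $\omega=O(1/\bar r)$.

In both stages $|\psi-\beta\varphi|\le2\delta+o(1)$. It remains to let $\delta$ tend to zero slowly with $n$. ∎

The lemma also applies to states off $\ell$ with $\varphi_n,\omega_n\ge0$ tending to zero and $v_n$ bounded above. Indeed, these follow $\ell$, with $\omega>0$, until they satisfy its hypothesis.

### 4.2 The Poincaré map

Let $\Pi=\{\omega=0,\ 0<\varphi<\pi\}$, with coordinates $(v,\varphi)$. The *run* of $z\in\Pi$ is the maximal initial open arc of its trajectory on which $\omega>0$. A finite run ends at a turning point with $\sin\varphi<0$. For $k\ge1$ we define the following subsets of $\Pi$:

- $D_k$: the run ends at a turning point $(v,\varphi)$ with $2\pi k-\pi<\varphi<2\pi k$;
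- $\Gamma_k$: the run is infinite and $\varphi\to2\pi k$;
- $O_k$: the run crosses $\varphi=2\pi k$ (we also put $O_0=\Pi$);
- $U_{k-1}$: the run meets $\mathcal C$ at a point with $2\pi k-2\pi<\varphi<2\pi k$.

On $D_k$ we put $P(z)=(v,2\pi k-\varphi)\in\Pi$. This is the map from one turning point to the next, modulo the symmetries, and it is analytic. The sets $D_k$, $O_k$, $U_{k-1}$ and $N_k=D_k\cup U_{k-1}$ are open. By (6) and Lemma 2,
$$O_{k-1}=N_k\sqcup\Gamma_k\sqcup O_k, \tag{7}$$
$$\mathcal C\cap\Pi\subset U_0,\qquad P(U_{k-1}\cap D_k)\subset\mathcal C\cap\Pi . \tag{8}$$
Let $R(v,\varphi)=(-v,\varphi)$. Reversibility gives
$$z\in D_k\ \Longrightarrow\ RP(z)\in D_k,\quad PRP(z)=Rz . \tag{9}$$
In particular, $P$ is injective.

**Lemma 4.** *Let $z_n\to z\in\Gamma_k$.*

*(i) If $z_n\in N_k$, then $z_n\in D_k$ for large $n$, and $P(z_n)=(v_n,\varphi_n)$ satisfies $v_n\to-\infty$, $\varphi_n\to0$.*

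*(ii) If $z_n\in O_k$, then the states at which the runs cross $\varphi=2\pi k$ satisfy the hypothesis of Lemma 3, after a shift of $\varphi$.*

*Proof.* Shift $\varphi$ by $2\pi k$. By (6) and continuous dependence on initial data, the runs of $z_n$ contain states with $\varphi\to0^-$, $\psi\to0^+$ and $r\to\infty$. From then on, as long as $\varphi<0$ and $\omega>0$, equations (5) give $d\psi/d\varphi\le\beta$ and $\dot r>0$. So $\psi$ stays small and $r$ stays large. This proves (ii).

In case (i), $v$ stays negative to the end of the run, so the run does not meet $\mathcal C$. Hence $z_n\in D_k$, with the stated limits. ∎

## 5 Absence of Casimir functions

Suppose that (1) has a nonconstant analytic integral $F$ on $\mathbb R^2\times S^1$. At least one of $F+F\circ S$ and $F\cdot(F\circ S)$ is nonconstant, so we may assume that $F\circ S=F$. We derive a contradiction in two cases.

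### 5.1 Case $A>2$, $A$ not an even integer

Put $L=\lfloor A/2\rfloor\ge1$, so that $2\pi L<\pi A<2\pi(L+1)$. Any state with $v$ large, $\omega$ small and $\varphi$ close to $\pi A$ lies in $\mathcal C$. In Lemma 3 this applies both at time $t_n$ and at any turning point in $[\tau_n,t_n]$. Together with Lemma 4 we obtain two facts.

**(F1)** A sequence in $\Pi$ with $\varphi\to0$ and $v$ bounded above eventually lies in $U_L$.

**(F2)** Near any point of $\Gamma_k$, the points of $N_k$ lie in $D_k$ and are mapped by $P$ into $U_L$, and the points of $O_k$ lie in $U_{k+L}$.

Call a path in $\Pi$ *admissible* if it joins $U_0$ to $U_L$. Such paths exist, since both sets are nonempty.

**Lemma 5.** *For $k=1$ and for $k=L+1$, every admissible path contains a subpath in $D_k$ whose image under $P$ is admissible.*

*Proof.* We first show that such a subpath exists in any path in $O_{k-1}$ going from $U_{k-1}$ to $O_k$. By (7), the first point of the path outside $N_k$ lies in $\Gamma_k$. By (F2), a slightly earlier point $z'$ lies in $D_k$ and $P(z')\in U_L$.

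Go back from $z'$ as long as the path stays in $D_k$. We arrive either at the initial point or at a point of $N_k\setminus D_k$, and in both cases this point is in $U_{k-1}$. Since $U_{k-1}$ is open, there is a subpath in $D_k$ from some $z''\in U_{k-1}$ to $z'$. By (8), $P(z'')\in U_0$, as required.

For $k=1$ this applies to the admissible path itself, because $U_L\subset O_1$.

For $k=L+1$, start from the end in $U_L\subset O_L$ and take the first point outside $O_L$. It exists because $U_0\cap O_1=\varnothing$. By (7) it lies in some $\Gamma_j$ with $1\le j\le L$. By (F2), slightly earlier points lie in $U_{j+L}\subset O_{L+1}$. We obtain a path in $O_L$ from $U_L$ to $O_{L+1}$, to which the first step applies. ∎

**Proposition 2.** *There is a compact set $\Lambda\subset D_1\cup D_{L+1}$ with $P(\Lambda)=\Lambda$ such that the itinerary map $\Lambda\to\{1,L+1\}^{\mathbb Z}$ is continuous and onto.*

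*Proof.* Let $K$ be the set of $z\in\Pi$ such that neither $z$ nor $Rz$ lies in $U_0\cup U_L$. It is closed in $\Pi$, and we claim that it is compact. Otherwise take a sequence $z_n\in K$ with no limit point in $\Pi$. By symmetry we may assume $v_n\le0$. The definition of $\mathcal C$ and the condition $Rz_n\notin U_0$ give $\varphi_n\le\pi/2$ and $|v_n|\sin\varphi_n\le V+1$. Hence $\varphi_n\to0$, which contradicts (F1).

Next, the sets $K_k=\{z\in K\cap D_k: P(z)\in K\}$ are compact. Indeed, let $z_n\in K_k$ converge to $z\in K$. By (7), $z$ lies in $N_k$ or in some $\Gamma_j$ with $j\le k$. If $z\in\Gamma_k$, then $P(z_n)\in U_L$ for large $n$ by (F2). If $z\in\Gamma_j$ with $j<k$, or if $z\in U_{k-1}$, then $P(z_n)\in U_0$ for large $n$ by (F2) and (8). Both conclusions contradict $P(z_n)\in K$. Thus $z\in D_k$, and $z\in K_k$ by continuity.

By Lemma 5, every finite word in the symbols $1,L+1$ is the itinerary of an orbit segment. If a point of the segment lies in $U_0\cup U_L$, then by (8) all later symbols equal $1$. By (9), the corresponding statement holds for the reversed segment. So if we add two symbols $L+1$ at each end of a word, the original word is realized inside $K_1\cup K_{L+1}$.

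Let $\Lambda$ consist of the points whose two-sided orbits stay in $K_1\cup K_{L+1}$. The assertion follows by compactness. ∎

The entropy of $P|_\Lambda$ is at least $\log2$, and the return times on $\Lambda$ are bounded. The trajectories through $\Lambda\cup S\Lambda$ therefore fill a compact invariant set of positive entropy. This proves the last statement of Theorem 2.

We now exclude $F$. Its restriction to $\Pi$ is nonconstant and $P$-invariant. Lift the uniform Bernoulli measure to an ergodic measure on $\Lambda$. Then $F$ equals a constant $c$ almost everywhere. So all $2^n$ words of length $n$ are realized on the analytic set $Y=\{F=c\}\cap\Pi$.

Choose finite unions of closed rectangles $B_k$ with $K_k\subset B_k\subset D_k$, for $k=1,L+1$. Semianalytic sets can be triangulated [10], so $Y'=Y\cap(B_1\cup B_{L+1})$ is a finite graph whose open edges are open in $Y$. Remove the points which reach a vertex in fewer than $n$ steps without leaving $Y'$. Since $P$ is injective, only $O(n)$ points are removed, and $O(n)$ open arcs remain.

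On each arc the itinerary, up to step $n$ or the first exit from $Y'$, is locally constant and hence constant. Thus only $O(n)$ words are realized on $Y$, a contradiction.

### 5.2 Case $A=2L$, $L=1,2,\dots$

Now a flip ends near a copy of $\ell$, and the sleigh can climb back. Put
$$s=\sin\beta\varphi,\qquad q=A^2\dot s,\qquad G=\operatorname{Im}Z=vs+q .$$
By (4),
$$\dot G=W=\beta\sin\varphi\cos\beta\varphi-\cos\varphi\sin\beta\varphi,\qquad \dot q=W-\dot vs-\beta^2vq. \tag{10}$$

The symmetry $(v,\omega,\varphi)\mapsto(v,-\omega,\pi A-\varphi)$ preserves $s,q,G$ and $F$. We use it to identify neighborhoods of $\varphi=0$ and $\varphi=\pi A$. In these neighborhoods
$$W=\tfrac13(A^2-1)s^3+O(s^5),\qquad \dot v=-1+O(s^2+q^2).$$
In particular, the inequalities $s>0$, $G>0$ persist as long as $s$ is small.

Let $\Pi_0$ be a small neighborhood of the origin $o$ in the section $v=0$, with coordinates $(s,G)$. Let $Q$ be the quadrant $s\ge0$, $G\ge0$ of $\Pi_0$. Denote by $M(g,\Omega)$ the state $v=g$, $A\omega=\Omega$, $\varphi=\pi L$.

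**Lemma 6.** *There is a Lipschitz curve $w(c)\in\Pi_0$, defined for small $|c|$, with the following properties.*

*(i) $w(0)=o$. On the backward trajectory of $w(c)$ we have $v>0$ and $G\to c$.*

*(ii) For small $|g|$ and large $\Omega$, the trajectory of $M(g,\Omega)$ first meets $\Pi_0$ at a point*
$$z(g,\Omega)=w(g+\kappa/\Omega)+o(1/\Omega),\qquad \kappa=\pi L,$$
*uniformly in $g$. If $g\ge0$, this point lies in the interior of $Q$.*

*Proof. The climb.* Consider the region $v\ge1$, $|G|,|q|\le\varepsilon$ with $\varepsilon$ small, and take $-v$ as the independent variable. With $s=(G-q)/v$ and $\lambda=-1/\dot v=1+O(s^2+q^2)$, equations (10) become
$$G'=\lambda W,\qquad q'=-\beta^2v\lambda q+\frac{G-q}{v}+\lambda W .$$
Here $G'=O(\varepsilon^3v^{-3})$, and $|q|$ decreases whenever $|q|\ge\min(\varepsilon,v^{-2})$. So a solution starting with $|G|\le\varepsilon/2$ stays in the region down to $v=1$. It then reaches $\Pi_0$ by an analytic transition map.

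For two solutions put $d=\max(|\Delta G|,|\Delta q|)$. Then
$$\Delta G'=O(v^{-3})\,d,\qquad \Delta q'=-\beta^2v\big(1+O(\varepsilon^2)\big)\Delta q+\frac{\Delta G-\Delta q}{v}+O(\varepsilon^2/v)\,d .$$
Hence $|\Delta q|$ does not increase when it equals $d$, and $d'\le\mathrm{const}\cdot v^{-3}d$. The map from $v=v_*$ to $\Pi_0$ is therefore Lipschitz, uniformly in $v_*$.

A solution starting from $(G,q)=(c,0)$ at any larger value of $v$ has $(G,q)=(c,0)+O(v_*^{-2})$ at $v=v_*$. So these solutions converge as their starting value of $v$ tends to infinity. The limit defines a Lipschitz curve $w$ satisfying (i). Moreover, a solution passing through $(G,q)$ at $v=v_*$ meets $\Pi_0$ at
$$w(G)+O(|q|+v_*^{-2}). \tag{11}$$

*The flip.* Start from $M(g,\Omega)$ and put $\theta=\pi-\beta\varphi$. For $0\le t\le1$, equation (4) gives $v+iA\omega=\Omega e^{i\theta}+O(1)$. In the time $\tau=\Omega t$,
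$$d\theta/d\tau=-\beta^2\sin\theta+O(1/\Omega),\qquad \theta(0)=\pi/2 .$$
Thus $\theta=O(e^{-\beta^2\tau/2}+1/\Omega)$. Since $W=O(|\theta|^3)$, dominated convergence gives
$$\Omega\,\big(G(1)-g\big)\to A^2\int_0^{\pi/2}\big(\beta\sin A\theta\cot\theta-\cos A\theta\big)\,d\theta=\pi L .$$
Here we used the identity $\sin2L\theta\cot\theta=1+2\sum_{j=1}^{L-1}\cos2j\theta+\cos2L\theta$.

For $\frac12\le t\le1$ we have $s=O(1/\Omega)$, $v=\Omega+O(1)$ and $q,\dot v=O(1)$. So (10) gives $q(1)=O(\Omega^{-2})$, and the formula in (ii) follows from (11). If $g\ge0$, then $G$ and $s=(G-q)/v$ are positive at $t=1$, and they remain positive. ∎

The map $\sigma\colon(v,\omega,\varphi)\mapsto(-v,\omega,\pi A-\varphi)$ reverses time. It sends $M(g,\Omega)$ to $M(-g,\Omega)$ and $(s,G)$ to $(s,-G)$. Hence the backward trajectory of $M(g,\Omega)$ first meets $\Pi_0$ at $\sigma z(-g,\Omega)$.

**Lemma 7.** *$F$ is constant on the curve $w$ near $o$.*

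*Proof.* The functions $h(c)=F(w(c))$ and $\tilde h(c)=F(\sigma w(-c))$ are Lipschitz. Comparing the values of $F$ at the two intersections of the trajectory of $M(g,\Omega)$ with $\Pi_0$, we get
$$h(g+\kappa/\Omega)=\tilde h(g-\kappa/\Omega)+o(1/\Omega).$$
Letting $\Omega\to\infty$ gives $h=\tilde h$. As $\kappa\ne0$, the same relation then gives $h'=0$ wherever $h$ is differentiable. ∎

**Lemma 8.** *Near $o$, the first return map $P_0$ of $\Pi_0$ is defined on $Q\setminus\{o\}$. It is continuous and injective, takes values in the interior of $Q$, and $P_0(z)\to o$ as $z\to o$.*

*Proof.* Let $z_n\to o$ in $Q\setminus\{o\}$. The trajectories follow $\ell$ until they satisfy the hypothesis of Lemma 3, with $G\to0$. They then cross $\varphi=\pi L$ at states $M(g_n,\Omega_n)$ with $\Omega_n\to\infty$.

We claim that $g_n\to0$. In the first stage of the proof of Lemma 3, with $\delta$ fixed, we have $W\ge0$ and $G\ge0$, so $A^2\dot s\ge|v|s$. Hence $\int s\,dt\to0$, and therefore $\int W\,dt\to0$. The second stage reaches $\varphi=\pi L$ in time $o(1)$, and $W$ is bounded. This proves the claim.

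Further, $g_n>0$. Otherwise $z_n=\sigma z(-g_n,\Omega_n)$ would have $G<0$ by Lemma 6. So $P_0(z_n)=z(g_n,\Omega_n)$ lies in the interior of $Q$ and tends to $o$. Continuity and injectivity hold because $P_0$ is a first return map of a transversal section. ∎

Near $o$, the analytic set $\{F=F(o)\}\cap\Pi_0$ consists of $o$ and finitely many disjoint analytic half-branches. Each of them either lies in $Q$ or is disjoint from it. By Lemma 8, $P_0$ maps the germs of the half-branches in $Q$ injectively to germs of the same kind. There are finitely many of them, so $P_0$ permutes them.

Consequently, every point of $Q\setminus\{o\}$ close to $o$ with $F=F(o)$ is in the image of $P_0$. By Lemmas 6 and 7, the points $w(c)=\lim_{\Omega\to\infty}z(c,\Omega)$ with small $c>0$ are of this kind. But $v>0$ on their entire backward trajectories, so they are not in the image of $P_0$. This contradiction completes the proof of Theorem 1. ∎

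### 5.3 Periodic motions

Let $A>2$, and release the sleigh from rest at an angle $\varphi_0\in(0,\pi)$. Let $(0,b)$ be the maximal interval of angles for which the run crosses $\varphi=\pi$, and let $\nu(\varphi_0)$ be the value of $v$ at the crossing. By Lemma 3, the run does cross for small $\varphi_0$, with $\psi\to\beta\pi<\pi/2$. So $\nu<0$ near $0$.

For $\varphi_0$ near $b$ the run enters $\mathcal C$ before the crossing, so $\nu>0$. If $b=\pi$, this holds because runs with $\varphi_0>\pi/2$ enter $\mathcal C$ at once. If $b<\pi$, it holds because the run from $b$ tends to $\pi$ by (6), and $\mathcal C$ is open.

Hence $\nu(\varphi_*)=0$ for some $\varphi_*$. The reversal $(v,\omega,\varphi)\mapsto(-v,\omega,2\pi-\varphi)$ shows that the run from $\varphi_*$ ends at rest. The sleigh then retraces its path, so the motion is periodic in all five variables.

Suppose that $\mathbf J^{(2)}$ has three $C^1$ Casimir functions independent along this motion. They are integrals of the four-dimensional system for $(v,\omega,\varphi,y)$. So all its nearby trajectories are periodic, with nearby periods. By reversibility, a periodic trajectory starting at rest is again at rest after half a period. Thus the $v$ coordinate of $P(0,\varphi_0)$ vanishes for $\varphi_0$ near $\varphi_*$.

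By analyticity, it vanishes on the whole component $(b_1,b_2)$ of $\{\varphi_0:(0,\varphi_0)\in D_1\}$ containing $\varphi_*$. By (8), none of these points is in $U_0$. Hence $b_2\le\pi/2$, and $(0,b_2)\in\Gamma_1$ by (7). This contradicts Lemma 4(i) and completes the proof of Theorem 2. ∎

## 6 Conclusion

For the Chaplygin sleigh on an inclined plane, the existence of translation-invariant analytic Casimir functions is decided by the single inequality $I<3ma^2$. Below this threshold the Hojman bracket has all its Casimir functions and an invariant measure, and it extends to maximal rank. At and above the threshold, no other choice of bracket with the energy as Hamiltonian restores such a Casimir function.

For $I\ge3ma^2$ we have not decided whether there is an invariant measure, a bracket of rank four, or a Casimir function depending on $y$. The entropy for $A=4,6,\dots$ also remains open.
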